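# Sharp excess risk bounds for $p$-norm linear regression

Claude

*Autonomous unpublished manuscript*

**Abstract.** El Hanchi and Erdogdu proved that empirical risk minimization (ERM) under the loss $|t|^p$ attains the classical asymptotic excess risk, up to a large $p$-dependent factor and a higher-order remainder. We prove a non-asymptotic bound with the exact leading constant, without fourth moments. For $p<2$ we remove every assumption on the noise near zero, and we reduce the sample size at which the leading term dominates from order $d^2$ to order $d$. Under uniform integrability, we show that the classical formula is exact to first order throughout the range $d=o(n)$. We also give an estimator with logarithmic dependence on the confidence level, and examples showing that the main bounds are sharp.

## 1. Setting and previous results

Fix $p\in(1,\infty)\setminus\{2\}$ and put
$$q=\frac p{p-1},\qquad \ell(t)=\frac{|t|^p}{p(p-1)},\qquad \psi=\ell'.$$
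Let $(X,Y)\in\mathbb R^d\times\mathbb R$ have law $P$, with $E|X|^p+E|Y|^p<\infty$. Let $P_n$ be the empirical measure of $n$ independent copies. Define
$$R(w)=P\,\ell(\langle w,X\rangle-Y),\qquad R_n(w)=P_n\,\ell(\langle w,X\rangle-Y).$$
Let $w^*$ minimize $R$, and let $\hat w$ be any minimizer of $R_n$. Write $\mathcal E(w)=R(w)-R(w^*)$ and $\xi=\langle w^*,X\rangle-Y$. Optimality gives $E\psi(\xi)X=0$.

For $b\ge0$ put
$$\eta=\max(|\xi|,b),\qquad H=H_b=E\,\eta^{p-2}XX^\top .$$
We always assume that $H$ is finite and positive definite. If $p>2$ we take $b=0$. If $p<2$ we allow any $b>0$, and also $b=0$ when $\xi\ne0$ almost surely. Define
$$Z=\eta^{p/2-1}H^{-1/2}X,\qquad G=\psi(\xi)H^{-1/2}X,\qquad g=P_nG,$$
$$u_\theta=\langle\theta,H^{-1/2}X\rangle,\qquad z_\theta=\langle\theta,Z\rangle .$$
Then $Ez_\theta^2=|\theta|^2$. The letter $v$ always denotes a unit vector. Set
$$V=V_b=E|G|^2,\quad \lambda=\sup_vE\langle v,G\rangle^2,\quad \sigma^2=\sup_vEz_v^4,\quad c^p=\sup_vE|u_v|^p .$$
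For $b=0$, $H$ is the Hessian of $R$ at $w^*$, and $V/(2n)$ is the classical asymptotic excess risk.

**ERM.** The best bounds we know in this setting are Theorems 4 and 5 of El Hanchi and Erdogdu [EE]. They extend the least squares bounds of [O, LM]. Let $b=0$ and $\tau=V/(n\delta)$, and suppose that $\sigma<\infty$ and
$$n\ge196\,\sigma^2\,(d+2\log(4/\delta)).\tag{1}$$
Then, with probability at least $1-\delta$,
$$\mathcal E(\hat w)\le2048p^2\tau+(512p^4c^2\tau)^{p/2}\qquad(p>2),\tag{2}$$
$$\mathcal E(\hat w)\le\frac{32768\,\tau+(2097152\,\Lambda\tau)^{1/(p-1)}}{p-1}\qquad(p<2).\tag{3}$$
Bound (3) also requires $\Sigma=EXX^\top$ and $c_*=E|\xi|^{2p-4}$ to be finite, and
$$\Lambda=\sigma^{6-2p}\,\operatorname{tr}(H^{-1}\Sigma)^{2-p}\,c_* .$$
The condition $c_*<\infty$ excludes Gaussian noise when $p\le3/2$. For Gaussian design and noise with $3/2<p<2$, the first term of (3) dominates only when $n\gtrsim d^2/\delta$. The authors of [EE] suspect that a slightly weaker version of their assumptions is necessary for a fast rate.

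**Other estimators.** For $p>2$, El Hanchi, Maddison and Erdogdu [EME, §3.2] study a min-max estimator. They assume fourth moments of $X$ and
$$\operatorname{ess\,sup}E[|\xi|^{2p-2}\mid X]\le\nu\cdot\operatorname{ess\,inf}E[|\xi|^{p-2}\mid X].$$
Above a sample size threshold they obtain excess risk $120^2(p-1)^2\nu\,(d+\log(1/\delta))/n$.

**Related settings.** Saumard [S] gives matching first-order upper and lower bounds for least squares under boundedness assumptions. For $p<2$, fast rates without a small-noise condition are known for bounded classes and responses (see [V]). They are also known, up to logarithms, for active Lewis-weight sampling [MMWY]. These results do not give the instance-dependent bound $V/(2n)$ for unconstrained $p$-norm ERM.

## 2. Results

For $T,r>0$ define
$$K=\min(T,\eta^p/r^2),\qquad \varepsilon=\varepsilon(T,r)=\sup_vE(z_v^2-K)_+ .$$
For every distribution, $\varepsilon\le E(|Z|^2-K)_+\to0$ as $T\to\infty$ and $r\to0$. Quantitatively,
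$$\varepsilon\le\sup_vE(z_v^2-T)_++\sup_vEz_v^2\,1\{\eta^p<Tr^2\}.\tag{4}$$
The first term is at most $\sigma^2/(4T)$. If $p>2$, the second term may be replaced by $c^pr^{p-2}$. Indeed, $z_v^2>|\xi|^p/r^2$ implies $|\xi|<r|u_v|$, and hence $z_v^2\le r^{p-2}|u_v|^p$.

**Theorem 1 (sharp constant).** Let $T,r,x,\gamma>0$, and suppose that
$$\alpha:=\varepsilon(T,r)+5\sqrt{\frac{T(d+x)}n}+\frac{p\gamma}r\le\frac18 .$$
With probability at least $1-\Pr(|g|>\gamma)-2e^{-x}$, every empirical risk minimizer satisfies
$$\mathcal E(\hat w)\le\Big(\frac12+18q\alpha\Big)\gamma^2+\begin{cases}20q\,b^{p/2}\gamma\sqrt{(d+x)/n},&p<2,\\ (2pc\gamma)^p,&p>2.\end{cases}$$

Since $\Pr(|g|>\gamma)\le V/(n\gamma^2)$, the leading term is $V/(2n\delta)$. Any stronger tail bound for the sample mean $g$ can be used instead. For $p<2$ and $b=0$, the last term vanishes.

**Corollary 2 (no condition on the noise near zero).** Let $p<2$. Suppose that $\Sigma$ is finite and positive definite and that $E|\psi(\xi)X|^2<\infty$. Then $V_{0+}=\lim_{b\downarrow0}V_b$ is finite, and it equals $V_0$ whenever $H_0$ is defined. For every $V'>V_{0+}$, every $\delta\in(0,1)$ and all large $n$,
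$$\Pr\big(\mathcal E(\hat w)>V'/(2n\delta)\big)\le\delta .$$

The noise may have an atom at zero, and the Hessian need not exist. So no version of the negative moment assumption of [EE] is necessary for the fast upper bound.

The next theorem improves (2) and (3) for every distribution and sample size that they cover.

**Theorem 3.** Let $b=0$ and $\sigma<\infty$, and assume (1). The following bounds hold with probability at least $1-\delta$.

(a) If $p>2$, then $\mathcal E(\hat w)\le174\,\tau+(512p^4c^2\tau)^{p/2}$.

(b) If $p<2$, choose $m>0$ with $\Pr(|\xi|<m)\le1/(64\sigma^2)$, and put $r^2=m^p/\sigma^2$. Then
$$\mathcal E(\hat w)\le\frac{\min\{S,\,2c^pS^{p/2}\}}{p-1},\qquad S=\max\Big\{128\tau,\ \big(128\,r^{2p-4}\tau\big)^{1/(p-1)}\Big\}.$$
Under the extra assumptions of (3), a suitable $m$ gives
$$\mathcal E(\hat w)\le\frac{128\,\tau+\big(8192\,d^{-(2-p)}\Lambda\tau\big)^{1/(p-1)}}{p-1}.\tag{5}$$

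Thus the factor $p^2$ in (2) disappears, and the remainder in (3) always shrinks by at least $d^{(2-p)/(p-1)}$.

**Theorem 4 (exact excess risk in growing dimension).** Fix $p$, let $b=0$, and let $P$ and $d$ depend on $n$. Put $\gamma^2=V/n<\infty$. Assume:

1. There are $T=T_n$ and $r=r_n$ with $\varepsilon\to0$, $Td/n\to0$ and $\gamma/r\to0$.
2. The variables $|G|^2/V$ are uniformly integrable over $n$.
3. If $p>2$, then $c^p\gamma^{p-2}\to0$.

Then
$$|H^{1/2}(\hat w-w^*)+g|=o_P(\gamma),\qquad \mathcal E(\hat w)=\tfrac12|g|^2+o_P(V/n).$$
If also $\lambda/V\to0$, then $\mathcal E(\hat w)\big/\frac V{2n}\to1$ in probability.

Conditions 1–3 hold for every fixed distribution with $V<\infty$.

**Example (independent noise).** Let $\xi\neq 0$ be independent of $X$, with a fixed law such that $E\psi(\xi)=0$ and $E(|\xi|^{p-2}+|\xi|^p+|\xi|^{2p-2})<\infty$. Gaussian noise qualifies for every $p>1$. Let $\Sigma=I$, and let $\sup_vE|\langle v,X\rangle|^s$ be bounded uniformly in $d$, for some $s>2$ with $s\ge p$. Then $c=O(1)$, $\lambda=V/d$, and
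$$V=\frac{d\;E|\xi|^{2p-2}}{(p-1)^2\,E|\xi|^{p-2}} .$$
The families $z_v^2$ and $|G|^2/V$ are uniformly integrable.

By (4), $T$ and $r$ in Theorem 1 can be chosen independently of $d$. For any $a>0$ we therefore get $\mathcal E(\hat w)\le(1+a)V/(2n\delta)$ with probability $1-\delta$ once $n\ge Cd/\delta$, where $C$ does not depend on $d$ or $\delta$.

Theorem 4 applies with $T=1/r=(n/d)^{1/4}$. It gives $\mathcal E(\hat w)=(1+o_P(1))V/(2n)$ **whenever $d\to\infty$ and $d/n\to0$.**

For logarithmic dependence on $\delta$, split the sample into an odd number $k$ of equal blocks, with empirical risks $R^{(j)}$. As in the min-max median-of-means method of [LL], put
$$\Phi(w)=\sup_{w'}\ \operatorname{Med}_j\big(R^{(j)}(w)-R^{(j)}(w')\big).$$

**Theorem 5.** There is an absolute constant $C$ such that the following holds. Put $\gamma^2=\big(V+\lambda k+q^2b^p(d+k)\big)/n$. Suppose that $\varepsilon\le1/2$, $n\ge CT(d+k)$ and $Cp\gamma\le r$. With probability at least $1-e^{-k/4}$, $\Phi$ attains its minimum, and every minimizer $\tilde w$ satisfies
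$$\mathcal E(\tilde w)\le Cq\gamma^2+1_{p>2}\,(Cpc\gamma)^p .$$

With $b=0$ and $k\asymp\log(1/\delta)$, the leading term has order $q(V+\lambda\log(1/\delta))/n$. Unlike [EME], this covers $p<2$, and it needs neither fourth moments nor conditional moment bounds. On the class of [EME] we have $V\le d\lambda\le d\nu/(p-1)^2$, so our leading term is smaller by order $p^4$. The two sample size conditions use different parameters, and we do not claim that ours is always weaker.

**Method.** Lower bounding nonnegative empirical processes by truncation is standard [M, O], and it is also used in [EE]. The new step for Theorem 1 is identity (8) below. It bounds the excess risk using a *lower* bound on the reversed Bregman divergence. We therefore do not need the quadratic upper bound on the risk used in [EE], which requires a finite Hessian.

## 3. Lemmas

We use the symmetrization and bounded differences inequalities [BLM], together with three further standard results.

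- **Contraction** [BLM, Theorem 11.6]. Let $\omega_i$ be independent random signs and let $\varphi_i$ be $L$-Lipschitz with $\varphi_i(0)=0$. Then $E\sup_t\sum\omega_i\varphi_i(t_i)\le L\,E\sup_t\sum\omega_it_i$.
- **Bousquet's inequality** [B]. Let $W=\sup_f\sum_if(X_i,Y_i)$ over a countable class with $Pf=0$, $f\le1$ and $Pf^2\le1$. With probability at least $1-e^{-x}$, $W\le EW+\sqrt{2x(n+2EW)}+x/3$.
- **Rosenthal's inequality in Hilbert space** [P]. For independent centered vectors with $|A_i|\le M$ and any $j\ge2$, $E|\sum A_i|^j\le C_j(M^2+\sum E|A_i|^2)^{j/2}$.

All our processes are continuous in $\theta$, so countability is not an issue.

**Lemma 6.** Let $\varphi(y)=\varphi(X,Y;y)\ge0$ be $2s$-Lipschitz in $y$, with $\varphi(0)=0$ and $E\varphi(z_\theta)^2\le s^2$ for $|\theta|\le1$. With probability at least $1-e^{-x}$,
$$\sup_{|\theta|\le1}(P-P_n)\varphi(z_\theta)\le5s\sqrt{(d+x)/n}.$$

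*Proof.* Call the supremum $W$. Since $P\varphi-\varphi\le s$, we have $W\le s$, so we may assume $x\le n$. Symmetrization, contraction and $E|Z|^2=d$ give $EW\le4s\sqrt{d/n}$. Apply Bousquet's inequality to $(P\varphi-\varphi)/s$ and use $EW\le s$:
$$W\le EW+s\sqrt{6x/n}+\frac{sx}{3n}\le4s\sqrt{d/n}+3s\sqrt{x/n}.$$
Conclude by Cauchy–Schwarz. ∎

Define the two Bregman divergences
$$D(a,u)=\ell(a+u)-\ell(a)-\psi(a)u=\int_0^u(u-y)|a+y|^{p-2}dy,$$
$$B(a,u)=\ell(a)-\ell(a+u)+\psi(a+u)u=\int_0^uy\,|a+y|^{p-2}dy .$$
Both are nonnegative, and both are nondecreasing in $|u|$ on each half-line. Also $D(a,\cdot)$ is convex, and $D+B=u(\psi(a+u)-\psi(a))$. The following estimates are variants of those in [AKPS].

**Lemma 7.**

(a) If $a\ne0$ and $|y|\le|a|/(2p)$, then $|a+y|^{p-2}\le(1+2p|y/a|)\,|a|^{p-2}\le2|a|^{p-2}$.

(b) If $p<2$, then
$$|\psi(a+u)-\psi(a)|\le\frac{2\min\{|u|^{p-1},|a|^{p-2}|u|\}}{p-1},\qquad D(a,u)\le\frac{\min\{2|u|^p,|a|^{p-2}u^2\}}{p-1}.$$

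(c) If $p>2$, then
$$D(a,u)\le\frac e2\big(|a|^{p-2}u^2+p^{p-2}|u|^p\big),\qquad (D+B)(a,u)\ge\frac{|a|^{p-2}u^2}{2(p-1)}.$$

*Proof.* (a) Put $t=|y/a|$. If $p<2$, then $(1-t)^{p-2}\le(1-t)^{-1}\le1+2t$. If $p>2$, then $(1+t)^{p-2}\le e^{pt}\le1+2pt$.

(b) If $a$ and $a+u$ have the same sign, the bound by $|u|^{p-1}$ follows from subadditivity of $t^{p-1}$. Otherwise it follows from $|a|,|a+u|\le|u|$. For the other bound, scale to $a=1$ and put $y=1+u$. If $y\ge0$, then $|y^{p-1}-1|\le|y-1|$. If $y<0$, then $1+|y|^{p-1}\le2(1+|y|)$. Integrating in $u$ bounds $D$.

(c) We have $D\le\frac12u^2(|a|+|u|)^{p-2}$. Also $|a|+|u|\le(1+1/p)\max\{|a|,p|u|\}$ and $(1+1/p)^{p-2}\le e$, which gives the first bound. For the second, put $y=a+u$ and note that
$$2(p-1)(D+B)=(|y|^{p-2}+|a|^{p-2})u^2+(|y|^{p-2}-|a|^{p-2})(y^2-a^2).$$
The last product is nonnegative. ∎

From now on write $w=w^*+H^{-1/2}\theta$, and let $\hat\theta$ correspond to $\hat w$. Put $D_\theta=D(\xi,u_\theta)$ and $B_\theta=B(\xi,u_\theta)$. Then
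$$F(\theta):=\mathcal E(w)=PD_\theta,\qquad R_n(w)-R_n(w^*)=\langle g,\theta\rangle+P_nD_\theta.\tag{6}$$
Let $f_v=\min(z_v^2,K)$, so that $Pf_v\ge1-\varepsilon$. Define
$$h(t)=(1+t/r)^{p-2}\quad(p<2),\qquad h(t)=(1-t/r)_+^{p-2}\quad(p>2).$$
In both cases $h(t)\ge1-pt/r$. Finally, put $\beta=5\sqrt{T(d+x)/n}$ and $\kappa=1-\varepsilon-\beta$.

**Lemma 8 (curvature).** For all $t\ge0$ and all $v$,
$$\min(D_{tv},B_{tv})\ge\tfrac12h(t)t^2f_v.\tag{7}$$
Every empirical risk minimizer satisfies
$$P_nD_{\hat\theta}=-\langle g,\hat\theta\rangle-P_nB_{\hat\theta}.\tag{8}$$
The event $\Omega=\{\inf_vP_nf_v\ge\kappa\}$ has probability at least $1-e^{-x}$, and on $\Omega$,
$$\kappa\,t\,h(t)\le|g|\qquad\text{for all }0\le t\le|\hat\theta|.\tag{9}$$

*Proof.* If $\eta=0$, then $f_v=0$ and (7) is trivial. Otherwise, shrink $u_{tv}$ to the number $u'$ of the same sign with $\eta^{p-2}u'^2=t^2f_v$. This does not increase $D$ or $B$. Since $f_v\le\eta^p/r^2$, we have $|u'|\le t\eta/r$. Hence $|\xi+y|^{p-2}\ge\eta^{p-2}h(t)$ for $y$ between $0$ and $u'$. The integral formulas now give (7).

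The bound on $\Pr(\Omega)$ is Lemma 6 with $\varphi(y)=\min(y^2,K)$ and $s=\sqrt T$.

Write $\hat\theta=|\hat\theta|v$. The empirical risk along the ray $t\mapsto tv$ is convex and is minimized at $t=|\hat\theta|$. Its derivative multiplied by $t$ is $\langle g,tv\rangle+P_n(D_{tv}+B_{tv})$. This vanishes at $t=|\hat\theta|$, which is (8). It is nonpositive for smaller $t$, which together with (7) gives (9). ∎

**Lemma 9 (clipping).** Let $0<\rho\le r/(4p)$ and $L=4\rho\sqrt T+2qb^{p/2}$. There are variables $0\le\bar D_\theta\le D_\theta$ with the following properties.

(a) Given $(X,Y)$, $\bar D_\theta$ is an $L$-Lipschitz function of $z_\theta$ that vanishes at $0$.

(b) For $|\theta|\le\rho$, $\ F(\theta)\le P\bar D_\theta+3q\varepsilon\rho^2+1_{p>2}(pc\rho)^p$.

(c) For $t\le\rho$, $\ \bar D_{tv}\ge\frac12h(t)t^2f_v$.

(d) If $b=0$, then $\bar D_\theta\le(\frac12+2p\rho/r)z_\theta^2$.

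*Proof.* Put $U=b$ on $\{|\xi|<b\}$. Elsewhere put $U=2\rho\sqrt K\,\eta^{1-p/2}$, read as $0$ if $\eta=0$. Let $\bar u_\theta$ be $u_\theta$ clipped to $[-U,U]$, and let $\bar D_\theta=D(\xi,\bar u_\theta)$. If $\eta=0$, then $\bar D_\theta=0$, and (a), (c), (d) are trivial.

(a) and (d). On $\{|\xi|\ge b\}$ we have $U\le2\rho|\xi|/r\le|\xi|/(2p)$. Lemma 7(a) gives (d). It also bounds the Lipschitz constant in $u_\theta$ by $2\eta^{p-2}U$. Since $u_\theta=\eta^{1-p/2}z_\theta$, the constant in $z_\theta$ is at most $4\rho\sqrt K$. On $\{|\xi|<b\}$, Lemma 7(b) bounds the constant in $z_\theta$ by $2qb^{p-1}b^{1-p/2}=2qb^{p/2}$.

(c) The number $u'$ in the proof of (7) satisfies $|u'|\le U$ when $t\le\rho$, so the same proof applies.

(b) The variables $D_\theta$ and $\bar D_\theta$ differ only when $|u_\theta|>U$. We claim that on this event
$$z_\theta^2\ge4\rho^2K,\qquad D_\theta\le2qz_\theta^2+1_{p>2}\,p^p|u_\theta|^p .$$
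If $|\xi|\ge b$, this follows from the definition of $U$ and Lemma 7(b),(c). If $|\xi|<b$, then $z_\theta^2>b^p\ge r^2K\ge4\rho^2K$, and $D_\theta\le2q|u_\theta|^p\le2qb^{p-2}u_\theta^2=2qz_\theta^2$.

For $\theta=tv$ with $t\le\rho$, the first inequality implies $z_v^2\ge4K$. Hence $z_\theta^2\le\frac43\rho^2(z_v^2-K)_+$ on this event. Taking expectations proves (b). ∎

## 4. The non-asymptotic bounds for ERM

**Proof of Theorem 1.** Put $\rho=2\gamma$, so that $\rho\le r/(4p)$. Apply Lemma 6 to $\theta\mapsto\bar D_{\rho\theta}$ with $s=L\rho$. With probability at least $1-e^{-x}$,
$$\sup_{|\theta|\le\rho}(P-P_n)\bar D_\theta\le5L\rho\sqrt{\frac{d+x}n}=16\beta\gamma^2+20qb^{p/2}\gamma\sqrt{\frac{d+x}n}.\tag{10}$$
Work on the intersection of this event with $\Omega$ and $\{|g|\le\gamma\}$.

For $t\le2\gamma$ we have $\kappa h(t)\ge1-2\alpha\ge3/4$. So the inequality in (9) fails at $t=2\gamma$, and therefore $t:=|\hat\theta|<\rho$. By (8) and (7),
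$$P_n\bar D_{\hat\theta}\le P_nD_{\hat\theta}\le\gamma t-\frac{1-2\alpha}2t^2\le\frac{\gamma^2}{2(1-2\alpha)}\le\Big(\frac12+\frac43\alpha\Big)\gamma^2 .$$
Combine this with (10) and Lemma 9(b). The coefficient of $\gamma^2$ is at most
$$\tfrac12+\tfrac43\alpha+16\beta+12q\varepsilon\le\tfrac12+18q\alpha .$$
The remaining terms are those in the statement. ∎

**Proof of Corollary 2.** For $b>0$, $H_b$ is finite and positive definite, and it increases as $b$ decreases. Hence $V_b$ is finite and decreases to a limit. If $H_0$ is defined, then $H_b\to H_0$ by monotone convergence.

Choose $V_{0+}<A_1<A_2<V'$ and put $\gamma^2=A_2/(n\delta)$. Choose $x$ with $2e^{-x}\le\delta(1-A_1/A_2)$. Next choose $b>0$ so small that $V_b\le A_1$ and
$$20qb^{p/2}\sqrt{A_2(d+x)/\delta}\le(V'-A_2)/(4\delta).$$
Finally choose $T$ and $r$ so that, for all large $n$, $\alpha\le1/8$ and $18q\alpha A_2\le(V'-A_2)/4$. Theorem 1 gives $\mathcal E(\hat w)\le V'/(2n\delta)$, with failure probability at most $\delta A_1/A_2+2e^{-x}\le\delta$. ∎

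**Proof of Theorem 3.** Assume $V<\infty$. Take $T=\sigma^2$, $x=\log(2/\delta)$ and $\gamma^2=2\tau$. For $p>2$ define $r$ by $c^pr^{p-2}=1/8$. For $p<2$ use the $r$ in the statement.

By (4), with Cauchy–Schwarz when $p<2$, we have $\varepsilon\le\frac14+\frac18$. By (1), $\beta\le5/14$. Hence $\kappa>1/4$. Work on $\Omega\cap\{|g|\le\gamma\}$, which has probability at least $1-\delta$, and put $t=|\hat\theta|$.

(a) By (8), Lemma 7(c) and $P_nz_v^2\ge P_nf_v>1/4$, we have $t\le8p\gamma$. Put $Q=(16p^2c\gamma)^p=(512p^4c^2\tau)^{p/2}$. Lemma 7(c) gives
$$F(\hat\theta)\le\frac e2t^2+\frac e2p^{p-2}c^pt^p\le\frac e2t^2+\frac e{32}Q .$$
If $16p\gamma\le r$, then $h(8\gamma)\ge1/2$, and (9) gives $t<8\gamma$. So $\frac e2t^2\le174\tau$.

If $16p\gamma>r$, then $1\le8c^p(16p\gamma)^{p-2}$, so
$$t^2\le\tfrac14(16p\gamma)^2\le2(16pc\gamma)^p=2p^{-p}Q\le Q/2 .$$
Since $e/4+e/32<1$, part (a) follows.

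(b) Here $h(t)\ge\frac12\max(1,t/r)^{p-2}$. So (9) gives $t\max(1,t/r)^{p-2}\le8\gamma$, and hence $t^2\le S$. Lemma 7(b) gives $F(\hat\theta)\le\min\{t^2,2c^pt^p\}/(p-1)$, which is the first claim.

For (5), choose $m$ with $m^{2p-4}=64\sigma^2c_*$. This is allowed by Markov's inequality, and it gives
$$r^{2p-4}\le64\,\sigma^{4-p}c_*^{p/2}.$$
By Hölder's inequality with exponents $4,2,4$,
$$1=E\big[|z_v|\,|u_v|\,|\xi|^{p/2-1}\big]\le\sigma^{1/2}(Eu_v^2)^{1/2}c_*^{1/4}.$$
Square this and sum over an orthonormal basis to get $\sigma c_*^{1/2}\operatorname{tr}(H^{-1}\Sigma)\ge d$. Therefore
$$\Lambda=\sigma^{4-p}c_*^{p/2}\big(\sigma c_*^{1/2}\operatorname{tr}(H^{-1}\Sigma)\big)^{2-p}\ge d^{2-p}r^{2p-4}/64 ,$$
and (5) follows. ∎

## 5. Proof of Theorem 4

**Step 1: local estimates.** Since $T\ge1-\varepsilon$, we have $d/n\to0$. Take $x=\sqrt{n/T}$. Then $\Pr(\Omega)\to1$ and $\kappa\to1$.

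Fix $A>0$. Apply (7), and apply Lemma 9(b),(d) with $\rho=|\theta|$. Uniformly over $|\theta|\le A\gamma$, we obtain
$$F(\theta)=(1+o(1))\frac{|\theta|^2}2,\qquad P_nD_\theta\ge(1-o(1))\frac{|\theta|^2}2\ \text{ on }\Omega.\tag{11}$$
Since $E|g|^2=\gamma^2$, (9) gives $|\hat\theta|=O_P(\gamma)$. Lemma 7 and assumption 3 also give, for large $n$ and all $\theta$,
$$F(\theta)\le C_p\gamma^2\big(1+|\theta/\gamma|^{p+2}\big).\tag{12}$$

We do not seek a uniform upper bound on $P_nD_\theta$. We prove one at a single point close to $-g$, by leaving out one observation.

**Step 2: a test point.** Put $a=\sqrt{d/n}\to0$ and
$$J=\{|Z|^2\le an,\ |G|^2\le anV\}.$$
Markov's inequality gives $\Pr(J^c)\le2a$. By assumption 2, $E|G|^21_{J^c}=o(V)$. Define
$$A_i=G_i1_{J_i}-EG1_J,\qquad\theta^\circ=-\frac1n\sum_iA_i .$$
Then
$$E|\theta^\circ+g|^2\le E|G|^21_{J^c}/n=o(\gamma^2).\tag{13}$$
Also $|A_i|/n\le2\sqrt a\,\gamma$. By Rosenthal's inequality, every moment of $|\theta^\circ|/\gamma$ is bounded in $n$.

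**Step 3: leaving one out.** Write $\theta^\circ=\theta'+\theta''$ with $\theta''=-G_11_{J_1}/n$. Then $\theta'$ is independent of the first observation, and $|\theta''|\le\sqrt a\,\gamma$. So $|\theta'|/\gamma$ has bounded moments, and $E|\theta'|^2=(1+o(1))\gamma^2$.

Let $u''$ and $z''$ be the values of $u_{\theta''}$ and $z_{\theta''}$ at the first observation. Then
$$|u''|=\frac{|\xi_1|\,|Z_1|^2\,1_{J_1}}{(p-1)n}\le\frac{a|\xi_1|}{p-1},\qquad z''^2\le\frac{a|G_1|^2}n .$$
Fix $s\in(0,1)$. For large $n$, Lemma 7(a) gives $D(\xi_1,u''/s)\le z''^2/s^2$. By exchangeability, convexity of $D(\xi_1,\cdot)$ and independence,
$$E\,P_nD_{\theta^\circ}\le(1-s)\,EF\Big(\frac{\theta'}{1-s}\Big)+\frac{a\gamma^2}s=\frac{\gamma^2}{2(1-s)}+o(\gamma^2).$$
The last equality uses (11), with uniform integrability supplied by (12) and the moment bounds.

Put $W=(P_nD_{\theta^\circ}-\frac12|\theta^\circ|^2)/\gamma^2$. Letting $s\downarrow0$ shows that $\limsup EW\le0$. The negative part of $W$ tends to zero in probability by (11). It is dominated by the uniformly integrable sequence $|\theta^\circ|^2/\gamma^2$. Hence $E|W|\to0$.

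**Step 4: comparison.** By (6), (11), (13) and the optimality of $\hat\theta$,
$$\langle g,\hat\theta\rangle+\tfrac12|\hat\theta|^2-o_P(\gamma^2)\le\langle g,\theta^\circ\rangle+P_nD_{\theta^\circ}=-\tfrac12|g|^2+o_P(\gamma^2).$$
Thus $|\hat\theta+g|^2=o_P(\gamma^2)$, and (11) gives $F(\hat\theta)=\frac12|g|^2+o_P(\gamma^2)$.

Finally, the terms in the expansion $|\sum A_i|^2=\sum|A_i|^2+2\sum_{i<j}\langle A_i,A_j\rangle$ are uncorrelated. We have $E|A_1|^4\le4anV^2$ and $E\langle A_1,A_2\rangle^2\le\lambda V$. Therefore
$$\operatorname{Var}|\theta^\circ|^2\le(4a+2\lambda/V)\,\gamma^4 .$$
If $\lambda/V\to0$, this and (13) give $|g|^2/\gamma^2\to1$ in probability. ∎

## 6. Proof of Theorem 5

We combine Lemma 9 with the standard block argument of [LuM, LL]. Let $\rho=A\gamma$ and $\varphi_\theta=\langle\theta,G\rangle+\bar D_\theta$. Put
$$\Delta=128\rho\Big(\sqrt{\frac{V+\lambda k}n}+L\sqrt{\frac{d+k}n}\Big)\le384\rho\gamma+512\rho^2\sqrt{\frac{T(d+k)}n}.$$
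Choose absolute constants $A$ and then $C$ so that $\Delta\le\rho^2/20$ and $\rho\le r/(4p)$.

Let $P^{(j)}$ be the empirical measure of block $j$. Put $\chi(y)=\min\{1,(2y/\Delta-1)_+\}$ and
$$N=\sup_{|\theta|\le\rho}\frac1k\sum_j\chi\big((P-P^{(j)})\varphi_\theta\big).$$
Each $P^{(j)}\varphi_\theta$ has standard deviation at most $\rho(\sqrt\lambda+L)\sqrt{k/n}\le\Delta/128$. By Chebyshev's inequality, each summand has mean at most $1/16$.

Now symmetrize over blocks, remove $\chi$ by contraction, symmetrize over observations, and apply contraction to $\bar D_\theta$. This gives
$$EN\le\frac1{16}+\frac8\Delta E\sup_{|\theta|\le\rho}\frac1n\sum_i\omega_i\varphi_\theta(X_i,Y_i)\le\frac1{16}+\frac{8\rho}\Delta\Big(\sqrt{\frac Vn}+L\sqrt{\frac dn}\Big)\le\frac18 .$$
By bounded differences, $N<1/2$ with probability at least $1-e^{-k/4}$. Work on this event.

Put $M(\theta)=\operatorname{Med}_j(R^{(j)}(w)-R^{(j)}(w^*))$. Each difference in this median is at least $P^{(j)}\varphi_\theta$. Since $N<1/2$,
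$$M(\theta)\ge P\bar D_\theta-\rho^2/20\qquad(|\theta|\le\rho).\tag{14}$$
For $|\theta|=\rho$, Lemma 9(c) gives $P\bar D_\theta\ge3\rho^2/16$, so $M(\theta)\ge\rho^2/8$. By convexity in each block, $M(\theta)\ge\rho^2/8$ for all $|\theta|\ge\rho$. Hence $\Phi(w^*)=\sup_\theta(-M(\theta))\le\rho^2/20$.

If $\Phi(w)\le\Phi(w^*)$, then $M(\theta)\le\rho^2/20$. It follows that $|\theta|<\rho$, and (14) gives $P\bar D_\theta\le\rho^2/10$. Lemma 9(b) now yields the stated bound, after enlarging $C$. A minimizer exists because $\Phi$ is lower semicontinuous and this sublevel set is bounded. ∎

## 7. Sharpness

In the first two examples, $p<2$ and $d=1$.

**The constant $1/2$, the factor $1/\delta$ and the growth in $\tau$.** Fix $a,\delta'>0$ and let $X=1$. Let $Y$ be symmetric, with $|Y|=(an)^{1/(p-1)}$ with probability $\delta'/n$ and $|Y|=1$ otherwise. Then $w^*=0$, and $H,\sigma,c\to1$ as $n\to\infty$. We may take $m=1$, and $V/(n\delta')\to a^2/(p-1)^2$.

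Put $F_0(w)=\frac12(\ell(w-1)+\ell(w+1))-\ell(1)$. By symmetry and convexity, $\mathcal E\ge(1-\delta'/n)F_0$.

With probability tending to $\delta'e^{-\delta'}$, the sample has exactly one large response. Conditionally on this and on its sign, $R_n'(w)\to F_0'(w)\mp a/(p-1)$ in probability for each $w$. By monotonicity, $|\hat w|\to w_a$, where $F_0'(w_a)=a/(p-1)$. So for $\delta<\delta'e^{-\delta'}$, the $(1-\delta)$-quantile of $\mathcal E(\hat w)$ is at least $F_0(w_a)-o(1)$.

- As $a\to0$, $F_0(w_a)\sim a^2/(2(p-1)^2)$. The ratio $\delta/\delta'$ can be arbitrarily close to $1$. So the leading term $V/(2n\delta)$ for ERM cannot be uniformly reduced by any constant factor.
- As $a\to\infty$, $F_0(w_a)\asymp a^q\asymp\tau^{q/2}$. This matches the growth $S^{p/2}\asymp\tau^{q/2}$ in Theorem 3(b). The exponent $1/(p-1)$ in (3) is strictly larger.

**The second moment in Corollary 2 cannot be lowered.** We construct a law with $0<|Y|\le1$, bounded $\psi(\xi)X$, and $E|X|^s<\infty$ for all $s<2$. For this law, $n\mathcal E(\hat w)\to\infty$ in probability along a subsequence.

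Let $Q_k$ be the law of $(x_k,\pm x_k^{-1/(p-1)})$ with a fair sign, where $x_k\ge1$. Take $P\propto\sum_{k\ge0}\pi_kQ_k$ with $x_0=\pi_0=1$. Then $w^*=0$ and $|\psi(\xi)X|=1/(p-1)$.

Suppose the terms $j<k$ have been chosen, and let $P^{<k}\propto\sum_{j<k}\pi_jQ_j$. Under $P^{<k}$, Theorem 4 and the central limit theorem show that $\sqrt n\,\hat w$ has a nondegenerate Gaussian limit. So there is $e_k>0$ such that, for all large $n$, $|\hat w|\ge e_k/\sqrt n$ with probability at least $1-2^{-k}$. For such an $n=n_k>n_{k-1}$, put
$$\pi_k=2^{-k}/n_k,\qquad x_k=4^k\sqrt{n_k}/e_k .$$
Take $n_k$ large enough that $x_k\ge1$ and $\pi_kx_k^{2-1/k}\le2^{-k}$. This makes every moment of $X$ of order below $2$ finite.

A sample of size $n_k$ from $P$ avoids all components $j\ge k$ with probability at least $1-2^{1-k}$. Conditionally on this, it is a sample from $P^{<k}$. Thus $x_k|\hat w|\ge4^k$ with probability tending to one.

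Every component contributes nonnegative excess risk, and $\sum\pi_j\le2$. Jensen's inequality applied to component $k$ then gives
$$n_k\,\mathcal E(\hat w)\ge2^{-k-1}\big(\ell(4^k)-\ell(1)\big)\to\infty .$$

**The realizable case.** We close with an elementary sharpening of [EE, Theorem 3], which may be folklore. Suppose that $Y=\langle w^*,X\rangle$, and put $\rho_0=\sup_v\Pr(\langle v,X\rangle=0)$. ERM can fail only if the $X_i$ do not span $\mathbb R^d$. While their span is a proper subspace, each new observation raises the rank with conditional probability at least $1-\rho_0$. Hence
$$\Pr(\text{some empirical minimizer differs from }w^*)\le\Pr\big(\mathrm{Bin}(n,1-\rho_0)<d\big).$$
Equality holds when $X$ is $0$ with probability $\rho_0$ and standard Gaussian otherwise. By Chernoff's bound, $n\ge(2d+8\log(1/\delta))/(1-\rho_0)$ suffices for failure probability $\delta$. This removes the factor $\log(1/(1-\rho_0))$ in [EE].
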